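# The size of wild bootstrap tests under arbitrary heteroskedasticity: an exact threshold and a sharp factor of two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pötscher and Preinerstorfer gave a number $\vartheta$ such that a wild bootstrap test in a linear regression has size one at every nominal level $\alpha>\vartheta$. We determine the exact threshold $\vartheta^\star$, for every design and every multiplier law. It can equal $0$ when $\vartheta=1$. We give explicit designs on which each of the 960 procedures they studied has size one, including the two that survived their numerical search. Finally, we bound the size below the threshold. On regular designs, the Rademacher wild bootstrap has size at most $2\alpha+O(n^{-1/20})$, with no restriction on the error variances. The factor 2 is best possible, even in the balanced two-sample problem.

## 1. Setting and previous results

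### 1.1 The tests

Let $Y=X\beta+\sigma\circ Z$. Here $X$ is a fixed $n\times k$ matrix of rank $k<n$, $Z\sim N(0,I_n)$, the vector $\sigma\in(0,\infty)^n$ is unknown, and $\circ$ is the coordinatewise product. We test $R\beta=r_0$, where $R$ is $q\times k$ of rank $q$. All the tests below are invariant under subtracting a null mean. We therefore take $r_0=0$ and, under the null, $Y=\sigma\circ Z$.

Let $H$ and $P$ be the orthogonal projections onto $M=\operatorname{span}X$ and $L=\{X\beta:R\beta=0\}$. Put $V=R(X'X)^{-1}X'$. We write $e_i$ for the standard basis vectors and $\mathbf 1$ for the vector of ones.

Choose $Q\in\{H,P\}$, corresponding to unrestricted or restricted residuals. The test statistic is $T(y)=(Vy)'\Omega(y)^{-1}Vy$, where either

$$\Omega(y)=V\operatorname{diag}\big(d_j[(I-Q)y]_j^2\big)V'\quad\text{(robust, with } d_j>0)$$

or

$$\Omega(y)=\|(I-Q)y\|^2\,VV'\quad\text{(classical)}.$$

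We set $T(y)=0$ if $\Omega(y)$ is singular. As in [1], we assume $\det\Omega\not\equiv0$.

For the bootstrap, choose a centring $C\in\{P,H\}$, the orthogonal projection $\Pi$ onto a space between $L$ and $M$, and a probability measure $\Xi$ on $\mathbb R^n$. For $\xi\sim\Xi$ put

$$b=\xi\circ(I-\Pi)y,\qquad y^*=Cy+b,\qquad T^*(y,\xi)=(Vb)'\Omega(y^*)^{-1}Vb,$$

with $T^*=\infty$ if $\Omega(y^*)$ is singular. The p-value and the size at nominal level $\alpha\in(0,1)$ are

$$p(y)=\Xi\{T^*(y,\xi)\ge T(y)\},\qquad S(\alpha)=\sup_\sigma\Pr\{p(\sigma\circ Z)<\alpha\}.$$

This covers every statistic and bootstrap scheme in [1, Section 5]. Ties and singular matrices are treated as in [1, Section 8.1]. That convention gives the smallest rejection region considered in [1], so our lower bounds on size also hold for the other conventions there.

### 1.2 What was known

**Theorem (Pötscher and Preinerstorfer [1]).** *Let $\vartheta$ be the minimum of $1$ and the following numbers:*

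- *$p(e_i)$, for each $i$ with $\det\Omega(e_i)\neq0$;*
- *if $Q=H$, the number $\Xi\{T^*(e_i,\xi)=\infty\}$, for each $i$ with $e_i\in M\setminus L$.*

*Then $S(\alpha)=1$ for every $\alpha>\vartheta$.*

They leave open what happens for $\alpha\le\vartheta$, and to my knowledge their criterion has not been sharpened. They also searched numerically for bad designs for 960 procedures at $n=10,20,30$. Two procedures survived at $\alpha=0.05$. Both use the HC3R statistic, $\Pi=C=P$, and Mammen multipliers, with HC1R or HC2R weights. Their later papers [2, 3] give conditions, in important cases necessary and sufficient, under which a *fixed* critical value can control size. Those results do not concern bootstrap critical values.

The known upper bounds need assumptions that we do not make.

- Davidson and Flachaire [4] treat $q=k$, where there is no nuisance regressor. See [1] for a caveat.
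- Asymptotic validity results such as [5] prevent a few observations from dominating the variance.
- Toulis [6] gives a non-asymptotic bound. It assumes anti-concentration of the randomization distribution, which fails when a few variances dominate.
- Canay, Santos and Shaikh [7] consider a fixed number $g$ of large clusters under homogeneity conditions. They bound the limiting rejection probability of the studentized test by $\alpha+2^{1-g}$.

## 2. Results

### 2.1 The exact threshold

Define

$$D=\det\Omega(y),\quad N=(Vy)'\operatorname{adj}\Omega(y)\,Vy,\quad D^*_\xi=\det\Omega(y^*),\quad N^*_\xi=(Vb)'\operatorname{adj}\Omega(y^*)\,Vb.$$

These are nonnegative forms (homogeneous polynomials) of degree $2q$ in $y$. Put $f_\xi=ND_\xi^*-N^*_\xi D$. If $D(y)>0$, then $f_\xi(y)>0$ holds exactly when $D^*_\xi(y)>0$ and $T^*<T$. Hence

$$p(y)=\Xi\{f_\xi(y)\le0\}\quad\text{whenever }D(y)\ne0,\tag{1}$$

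and so for almost every $y$.

Let $\mathcal E$ be the set of exponent vectors of the monomials of degree $4q$ in $n$ variables. For $\omega\in\mathbb R^n$ and $f=\sum_{\mu\in\mathcal E}c_\mu y^\mu$, the *initial form* $\operatorname{in}_\omega f$ is the sum of the nonzero terms for which $\omega\cdot\mu$ is largest. We put $\operatorname{in}_\omega0=0$. Call $\omega$ *generic* if the numbers $\omega\cdot\mu$, $\mu\in\mathcal E$, are distinct. Set

$$p_\omega(y)=\Xi\{(\operatorname{in}_\omega f_\xi)(y)\le0\},\qquad
\vartheta^\star=\min_{\omega\text{ generic}}\ \max_{\varepsilon\in\{\pm1\}^n}p_\omega(\varepsilon).$$

Only the ordering of $\mathcal E$ induced by $\omega$ matters, so this is a minimum of finitely many numbers.

**Theorem 1.** *For every design, hypothesis and procedure in Section 1.1:*

(a) *$S(\alpha)=1$ if $\alpha>\vartheta^\star$, and $S(\alpha)<1$ if $\alpha<\vartheta^\star$.*

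(b) *If $\Xi$ has finite support, then $S(\alpha)=1$ if and only if $\alpha>\vartheta^\star$.*

(c) *We have $\vartheta^\star\le\vartheta$. Equality holds if, for every $i$, $D(e_i)\ne0$ and $\Xi\{f_\xi(e_i)=0,\ f_\xi\not\equiv0\}=0$.*

### 2.2 Explicit failures

Call a procedure *leverage-based* if:

- $\xi=w\circ\zeta$, where the law of $\zeta$ does not depend on the design;
- $d_j=d(H_{jj},P_{jj})$ and $w_j=w(H_{jj},P_{jj})$ for positive functions $d,w$ that are continuous where $H_{jj}<1$.

The two functions may depend on $n,k,q$. All 960 procedures in [1] are leverage-based. We use two designs.

**Design I.** Let $n=m+2l$ with $m\ge3$ and $l\ge2$, and let $\lambda>0$. The regressors are $\mathbf 1$, $\;e_1+\dots+e_m$ and $\lambda e_1+e_{m+1}+\dots+e_{m+l}$. We test $\beta_3=0$. For $\lambda=1$ this is a treatment effect with two strata.

**Design II.** Let $n\ge4$, $a>0$ and $X=(\mathbf 1,e_1)$. We test $\beta_2=(a-1)\beta_1$. The first observation has leverage one, which the assumptions of [1] allow.

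**Theorem 2.** *Consider a leverage-based procedure.*

(a) *Let $\Pi=P$ and $\alpha>\Pr\{\zeta_2=\dots=\zeta_m\}$. For all sufficiently small $\lambda$, we have $S(\alpha)=1$ on an open neighbourhood of Design I. Unless $(Q,C)=(P,H)$, this holds for every $\lambda>0$. The leverages of Design I are at most $\max\{1/l,\ 1/m+2\lambda^2/l\}$.*

(b) *Let $\Pi=H$, and suppose that all $\zeta_j\neq0$ almost surely. Then $\vartheta^\star=0$ in Design II. For two block-diagonal copies of Design II, tested jointly with a robust statistic and $Q=H$, we have $\vartheta^\star=0$ but $\vartheta=1$.*

(c) *Let $\Pi=C=P$ and $h=a^2/(a^2+n-1)$. In Design II,*

$$\vartheta^\star\le\Xi\{\xi_2=\dots=\xi_n,\ \ |(1-h)\xi_1+h\xi_2|\ge|\xi_2|\}.$$

Take $m=l$ and $\lambda$ small in (a). Then all leverages are below $4/n$, yet for Rademacher or Mammen multipliers the size is one at exponentially small levels. So small leverage does not protect the bootstrap based on restricted residuals.

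Let $\varpi=(5+\sqrt5)/10=0.7236\ldots$ be the larger of the two probabilities in the Mammen law.

**Corollary.** *Let the $\zeta_j$ be i.i.d. Rademacher or i.i.d. Mammen.*

(i) *If $n\ge7$ and $\alpha>\varpi^{n-6}$, each of the 960 procedures has size one for some design with an intercept, $k\le3$ and $q=1$.*

(ii) *For every $n\ge10$, both survivors of [1] have size one at $\alpha=0.05$ in Design II with $a=2\sqrt{n-1}$. For the survivor with HC1R weights and $n=10$, the criterion of [1] cannot detect this, because $\vartheta>0.054$ for every design and hypothesis.*

### 2.3 The size on regular designs

Call a problem *$K$-regular* if $q=1$, $\mathbf 1\in L$, $\xi=w\circ\zeta$ with $\zeta$ uniform on $\{\pm1\}^n$, and for all $j$

$$H_{jj}\le \frac Kn,\qquad H_{jj}-P_{jj}\ge\frac1{Kn},\qquad |w_j-1|\le\frac Kn,\qquad \frac1K\le d_j\le K.$$

Both types of statistic and all choices of $Q,\Pi,C$ are allowed. For large $n$, the first inequality implies the last two, with a larger $K$, for all HC0–HC4 and HC0R–HC4R weights.

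One example is the two-sample problem with group proportions bounded away from zero. Another is the test of a treatment dummy, when leverages are $O(1/n)$ and the fitted values of the dummy on the controls stay away from 0 and 1.

**Theorem 3.** *There is a constant $c_K$, depending only on $K$, such that the following hold for $K$-regular problems.*

(a) *For all $\alpha$, $\;S(\alpha)\le2\alpha+c_Kn^{-1/20}$.*

(b) *Let $2^{-m}<\alpha\le2^{1-m}$ for an integer $m\ge1$. Along every sequence of $K$-regular problems with $n\to\infty$, we have $\liminf S(\alpha)\ge2^{1-m}$.*

(c) *The test that rejects when $\Xi\{T^*\ge(1-n^{-1/4})T\}<\alpha$ has size at most $\alpha+c_Kn^{-1/20}$.*

Letting $\alpha\downarrow2^{-m}$ in (b) shows that the factor 2 in (a) cannot be lowered. At nominal level 5%, the size is asymptotically between 6.25% and 10%. Part (c) removes the excess by an asymptotically negligible increase of the critical value. Design I shows that the lower bound on $H_{jj}-P_{jj}$ cannot be dropped from (a).

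**Scope.** I do not claim an efficient algorithm for $\vartheta^\star$. In Theorem 3 the rate is not optimized, and the exact limit at a fixed $\alpha$ is not determined. Regularity also excludes tested regressors whose residuals on the controls come close to zero.

**Sources of the ideas.** Concentrating the variance on few observations is the method of [1]. Initial forms are a standard tool in tropical geometry [8]. The role of ties in the sign-flip distribution appears in [7]. The Cauchy–Schwarz step in Lemma 4 is the usual one for quasirandom graphs [9]. Slightly inflating a critical value to gain uniformity is familiar from [10].

## 3. Proof of Theorem 1

Say that a sequence $\sigma_t\in(0,\infty)^n$ has *type* $(\omega,\tau)\in\mathbb R^n\times(0,\infty)^n$ if, for all $\mu,\nu\in\mathcal E$,

$$\sigma_t^{\mu-\nu}\to0\ \text{ when }\omega\cdot\mu<\omega\cdot\nu,\qquad
\sigma_t^{\mu-\nu}\to\tau^{\mu-\nu}\ \text{ when }\omega\cdot\mu=\omega\cdot\nu.$$

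For example, $t^\omega=(t^{\omega_1},\dots,t^{\omega_n})$, $t=1,2,\dots$, has type $(\omega,\mathbf 1)$.

**Lemma 1.** (i) *Every sequence in $(0,\infty)^n$ has a subsequence that has a type.*

(ii) *Let $\sigma_t$ have type $(\omega,\tau)$. Let $F_\xi$ be forms of degree $4q$ whose coefficients are measurable in $\xi$. Then for almost every $z$,*

$$\Xi\{F_\xi(\sigma_t\circ z)\le0\}\to\Xi\{(\operatorname{in}_\omega F_\xi)(\tau\circ z)\le0\}.$$

*Proof.* (i) Pass to a subsequence along which $(\mu-\nu)\cdot\log\sigma_t$ converges in $[-\infty,\infty]$ for all $\mu,\nu\in\mathcal E$. Let $\mathcal F$ be the span of the differences $\mu-\nu$ for which the limit is finite. The orthogonal projection of $\log\sigma_t$ onto $\mathcal F$ converges. Call its limit $\log\tau$.

Let $\omega_t$ be the projection of $\log\sigma_t$ onto $\mathcal F^\perp$. For a difference with finite limit, $(\mu-\nu)\cdot\omega_t=0$. For a difference with limit $\pm\infty$, we have $(\mu-\nu)\cdot\omega_t\to\pm\infty$. There are finitely many differences, so we may take $\omega=\omega_t$ for one sufficiently large $t$.

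(ii) Fix $\xi$ with $F_\xi\not\equiv0$, and let $\nu$ be an exponent occurring in $\operatorname{in}_\omega F_\xi$. Term by term,

$$\tau^\nu\sigma_t^{-\nu}F_\xi(\sigma_t\circ z)\to(\operatorname{in}_\omega F_\xi)(\tau\circ z).$$

The limit is nonzero for almost every $z$, and for such $z$ the indicator of the event $F_\xi(\sigma_t\circ z)\le 0$ converges to the required limit. If $F_\xi\equiv0$, it converges trivially. By Fubini's theorem, for almost every $z$ the indicators converge for $\Xi$-almost every $\xi$. Dominated convergence finishes the proof. ∎

**Part (a).** For generic $\omega$, each $\operatorname{in}_\omega f_\xi$ is zero or a single term. So $p_\omega(z)=p_\omega(\operatorname{sign}z)$ whenever $z$ has no zero coordinate.

Let $\alpha>\vartheta^\star$, and let $\omega$ attain the minimum defining $\vartheta^\star$. By (1) and Lemma 1, for almost every $z$,

$$p(t^\omega\circ z)\to p_\omega(z)\le\vartheta^\star<\alpha.$$

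Hence $S(\alpha)=1$.

Conversely, suppose $S(\alpha)=1$. Choose $\sigma_t$ with $\Pr\{p(\sigma_t\circ Z)\ge\alpha\}\le2^{-t}$. By the Borel–Cantelli lemma, for almost every $z$ we have $p(\sigma_t\circ z)<\alpha$ for all large $t$. Pass to a subsequence of some type $(\omega,\tau)$. Lemma 1(ii) gives $p_\omega\le\alpha$ almost everywhere.

This $\omega$ need not be generic, so fix any generic $\omega'$. For almost every $z$ we have $p_\omega(t^{\omega'}\circ z)\le\alpha$ for all integers $t\ge1$. Apply Lemma 1(ii) again, now to $F_\xi=\operatorname{in}_\omega f_\xi$. This gives

$$\Xi\{(\operatorname{in}_{\omega'}\operatorname{in}_\omega f_\xi)(z)\le0\}\le\alpha\quad\text{for almost every }z.$$

Since $\mathcal E$ is finite, for small $c>0$ the vector $\omega''=\omega+c\omega'$ is generic and satisfies $\operatorname{in}_{\omega''}=\operatorname{in}_{\omega'}\operatorname{in}_\omega$ on all forms of degree $4q$. Thus $p_{\omega''}\le\alpha$ almost everywhere. This function is constant on each open orthant, so $p_{\omega''}(\varepsilon)\le\alpha$ for every sign vector $\varepsilon$. Therefore $\vartheta^\star\le\alpha$.

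**Part (b).** Here $p$ takes finitely many values, so $S(\alpha)=S(\alpha')$ for some $\alpha'\in(0,\alpha)$. If $S(\alpha)=1$, then (a) gives $\vartheta^\star\le\alpha'<\alpha$.

**Part (c).** If $\vartheta<\alpha<\vartheta^\star$, the theorem of [1] contradicts (a). So $\vartheta^\star\le\vartheta$.

Now assume the stated conditions. Let $\omega$ be generic, with largest coordinate $\omega_i$. The coefficient of $y_i^{4q}$ in $f_\xi$ is $f_\xi(e_i)$. Hence $\operatorname{in}_\omega f_\xi=f_\xi(e_i)y_i^{4q}$ for $\Xi$-almost every $\xi$. By (1), $p_\omega(\varepsilon)=p(e_i)\ge\vartheta$ for every $\varepsilon$. ∎

## 4. Proofs of Theorem 2 and the Corollary

When $q=1$, $V$ is a multiple of $v'$, where $v$ is any vector spanning $M\cap L^\perp$. Also $H_{jj}-P_{jj}=v_j^2/\|v\|^2$.

Put $W_j=d_jv_j^2$ for a robust statistic and $W_j=1$ for a classical one. Write $W=\operatorname{diag}(W_j)$ and $\|y\|_W^2=y'Wy$. Up to a common positive factor, which does not affect $p$,

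$$T(y)=\frac{(v'y)^2}{\|(I-Q)y\|_W^2},\qquad T^*(y,\xi)=\frac{(v'b)^2}{\|(I-Q)y^*\|_W^2}.\tag{2}$$

**Lemma 2.** *Consider a leverage-based procedure with $q=1$ and $v_1\neq0$. Suppose rows $2,\dots,m$ of $X$ coincide, and $z=ae_1+e_2+\dots+e_m\in L$ for some $a>0$. Write each $y$ supported on $\{1,\dots,m\}$ as*

$$y=\kappa(y)e_1+\bar y z+\delta(y),$$

*where $\bar y$ is the mean of $y_2,\dots,y_m$ and $\kappa(y)=y_1-a\bar y$. Then $w_2=\dots=w_m$, and*

$$v'y=v_1\kappa(y),\qquad\|(I-Q)y\|_W^2=c_1\kappa(y)^2+c_2\|\delta(y)\|^2,$$

*where $c_1=\|(I-Q)e_1\|_W^2\ge0$ and $c_2=W_2>0$. In particular, if $\delta(y)\ne0$ then $T(y)<v_1^2/c_1$, where $v_1^2/0=\infty$.*

*Proof.* The vector $\delta=\delta(y)$ is supported on $\{2,\dots,m\}$ and sums to zero. Every vector of $M$ is constant on this set, so $\delta\perp M$. Hence $v'y=v_1\kappa$ and $(I-Q)y=\kappa(I-Q)e_1+\delta$.

The quantities $v_j$, $H_{jj}$, $P_{jj}$, $w_j$, $W_j$ and $[(I-Q)e_1]_j$ are all constant on $\{2,\dots,m\}$. So the cross term in $\|(I-Q)y\|_W^2$ vanishes. Finally, $v'z=0$ gives $v_2=-av_1/(m-1)\ne0$, so $W_2>0$. ∎

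**Part (a).** Lemma 2 applies to Design I with $a=1$. Put $r=(I-P)e_1=e_1-z/m$. We may take $v=\lambda r+v^0$, where $v^0_j=0$ for $j\le m$ and $v^0_j=\pm\frac12$ for $j>m$.

We have $\|v\|^2=\lambda^2(1-1/m)+l/2$. Moreover $P_{jj}=1/m$ for $j\le m$, and $P_{jj}=1/(2l)$ for $j>m$. This gives the stated leverage bound. It also gives $H_{jj}<1$ for all $j$, including in the limit $\lambda\to0$. So $c_1>0$ and $T(e_1)=v_1^2/c_1$.

At $y=e_1$ the vector $b=\xi\circ r$ is supported on $\{1,\dots,m\}$. Fix $\zeta$ with $\zeta_2,\dots,\zeta_m$ not all equal. Then $\delta(b)\ne0$.

If $(Q,C)\ne(P,H)$, then $(I-Q)C=0$. Lemma 2 gives $T^*(e_1,\xi)=T(b)<T(e_1)$.

If $(Q,C)=(P,H)$, then $(I-P)y^*=(I-P)b+\tau v$ with $\tau=v_1/\|v\|^2$. Therefore

$$T^*(e_1,\xi)=\frac{v_1^2\kappa(b)^2}{c_1(\kappa(b)+\tau\lambda)^2+c_2\|\delta(b)\|^2+\tau^2\|v^0\|_W^2}.$$

This is less than $T(e_1)$ as soon as

$$(c_2/c_1)\|\delta(b)\|^2>2|\kappa(b)\tau\lambda|.$$

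As $\lambda\to0$, the weights $d_j$ and $w_j$ converge to positive limits. So does $c_2/c_1$, because in the robust case the common factor $\lambda^2$ cancels. Thus the left side has a positive limit, while the right side tends to zero.

By dominated convergence in the second case, we obtain $p(e_1)<\alpha$ for the asserted values of $\lambda$.

The condition $D(e_1)>0$ is open in $X$. For each fixed $\zeta$, so is the condition $f_{w\circ\zeta}(e_1)>0$. By (1) and Fatou's lemma, $p(e_1)<\alpha$ on a neighbourhood of the design. On that neighbourhood $\vartheta<\alpha$, so $S(\alpha)=1$.

**Parts (b) and (c).** Lemma 2 applies to Design II with $m=n$. Take $\sigma=(t,1,\dots,1)$ and $y=\sigma\circ Z$, and let $t\to\infty$. Almost surely, $\delta(y)$ is a nonzero vector that does not depend on $t$, while $|\kappa(y)|\to\infty$. Hence $T(y)\to v_1^2/c_1$.

If $\limsup_t p(y)\le\pi$ almost surely for some constant $\pi$, then $S(\alpha)=1$ for all $\alpha>\pi$. Theorem 1 then gives $\vartheta^\star\le\pi$. So it suffices to bound this limit superior.

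For (b), $b=\xi\circ\delta(y)$ does not depend on $t$. Fix $\xi$ with no zero coordinate. Then $b$ has a nondegenerate Gaussian law on a subspace of $e_1^\perp$ of dimension $n-2\ge2$. The kernel of $\delta$ in $e_1^\perp$ is a line, so $\delta(b)\ne0$ almost surely. Now

$$T^*(y,\xi)=\frac{v_1^2\kappa(b)^2}{c_1(\kappa(Cy)+\kappa(b))^2+c_2\|\delta(b)\|^2}.$$

If $C=P$ or $c_1=0$, this is independent of $t$ and less than $v_1^2/c_1$. Otherwise $\kappa(Cy)=\kappa(y)$, and it tends to zero. In either case $T^*<T$ for large $t$. By Fubini's theorem and dominated convergence, $p(y)\to0$ almost surely.

In the two-block design, $\Omega$ is diagonal, so $T$ and $T^*$ are sums over the blocks. Apply the same argument in both blocks at once. Then $T\to\infty$ while $T^*$ is finite and constant, so $\vartheta^\star=0$.

On the other hand, at $y=e_i$ the residuals of both $y$ and $y^*$ vanish on the block not containing $i$. So $\Omega(e_i)$ and $\Omega(y^*)$ are singular for all $i$ and $\xi$. Hence $\vartheta=1$.

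For (c), put $r=(I-P)e_1=(1-h,-h/a,\dots,-h/a)'$. Then $b=\xi\circ(\kappa(y)r+\delta(y))$, and $T^*=T(b)$ whenever $\delta(b)\ne0$.

If $\xi_2,\dots,\xi_n$ are not all equal, then $\delta(\xi\circ r)\neq0$. So $T^*\to T(\xi\circ r)<v_1^2/c_1$, and $T^*<T$ for large $t$.

If they are all equal, then

$$\delta(b)=\xi_2\,\delta(y),\qquad\kappa(b)=\big((1-h)\xi_1+h\xi_2\big)\kappa(y).$$

By Lemma 2, $T$ is a strictly increasing function of $|\kappa|/\|\delta\|$. So $T^*<T$ whenever $|(1-h)\xi_1+h\xi_2|<|\xi_2|$. Dominated convergence gives the stated bound. ∎

**Proof of the Corollary.** (i) If $\Pi=H$, use Theorem 2(b). If $\Pi=P$, use Theorem 2(a) with $l=2$ and $m=n-4$. For both multiplier laws, $\Pr\{\zeta_2=\dots=\zeta_m\}\le\varpi^{m-2}$.

(ii) Here $h=P_{11}=4/5$. The HC1R weights are constant, and the HC2R weights are $w_j=(1-P_{jj})^{-1/2}$. In both cases $w_1/w_2\le\sqrt5$.

If $\zeta_1\ne\zeta_2$, then $\zeta_1/\zeta_2=-(3\pm\sqrt5)/2$, so $-6<\xi_1/\xi_2<0$. Hence $|\xi_1/5+4\xi_2/5|<|\xi_2|$. Theorem 2(c) therefore gives, for $n\geq10$,

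$$\vartheta^\star\le\Pr\{\zeta_1=\dots=\zeta_n\}=\varpi^n+(1-\varpi)^n<0.04.$$

Now take any design and hypothesis, with constant weights and $\Pi=C=P$. Suppose $\xi_j=c$ for all $j\ne i$. At $y=e_i$,

$$b=c(I-P)e_i+(\xi_i-c)(1-P_{ii})e_i\in\operatorname{span}(e_i)+L.$$

Thus $T^*(e_i,\xi)$ equals $T(e_i)$ or $\infty$, and it equals $\infty$ if $\Omega(e_i)$ is singular. Such $\xi$ have probability at least $\varpi^{n-1}$. So $\vartheta\ge\varpi^{n-1}$, and $\varpi^9>0.054$. ∎

## 5. Proof of Theorem 3

We compare the bootstrap with the exact sign-flip test based on the unobserved errors. Studentization changes the comparison by order $1/n$ (Lemma 3). Using residuals in place of errors changes it by the larger order $n^{-1/2}$. The sign of this larger perturbation behaves like an independent fair coin (Lemma 4). So the bootstrap keeps about half of the tail of the exact test.

Throughout, $\lesssim$, $\gtrsim$ and $O(\cdot)$ hide constants that depend only on $K$. We may assume that $n$ is larger than any given function of $K$, since $c_K$ can be enlarged to cover smaller $n$. Put

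$$\gamma=n^{-1/10}.$$

We use the following theorem of Bentkus [11], for $d=1$ and $d=2$.

**Berry–Esseen bound.** *Let $X_j$ be independent centred random vectors in $\mathbb R^d$ whose sum has nonsingular covariance $\Gamma$. For every convex set, its probabilities under the law of $\sum X_j$ and under $N(0,\Gamma)$ differ by at most $c_d\sum\mathbb E\|\Gamma^{-1/2}X_j\|^3$, where $c_d$ depends only on $d$.*

Use (2) with $\|v\|^2=n$. Then $K^{-1}\le v_j^2\le K$ and $K^{-2}\le W_j\le K^2$. Let $u=\sigma\circ Z$. By scale invariance, assume $\sum\sigma_j^2=1$. Let $\zeta$ be independent of $u$, and define

$$g=\Pi u,\qquad s=\|v\circ g\|,\qquad A_0=v'u,\qquad A=\sum_j\zeta_jv_ju_j,\qquad B=\sum_j\zeta_jv_jg_j.$$

In this section $D$ and $D^*$ denote the two denominators in (2) at $y=u$. When they are positive, put $J=|v'b|\sqrt{D/D^*}$. Then

$$T=A_0^2/D,\qquad T^*=J^2/D.\tag{3}$$

### 5.1 Studentization is negligible

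**Lemma 3.** *We have $\mathbb EB^2=\mathbb Es^2\lesssim\gamma^{10}$. There is an event $G$ with $\Pr(G^c)\lesssim\gamma$ on which $D,D^*>0$, $\;s\gtrsim\gamma^6$, and*

$$\big|J-|A-B|\big|\le\gamma s.$$

*Proof.* If a random vector $y$ has centred, uncorrelated coordinates, then

$$\mathbb E\|Hy\|^2=\sum_jH_{jj}\,\mathbb Ey_j^2\le(K/n)\,\mathbb E\|y\|^2.$$

This applies to $u$, $Wu$, $b$ and $Wb$, where $b=\zeta\circ w\circ(u-g)$. In each case the bound is $O(1/n)$. Since $\|g\|\le\|Hu\|$, the first assertion follows.

For $y\in\mathbb R^n$ and $\mu\in M$ we have $\mu'Wy=\mu'HWy$. Hence

$$\big|\|y+\mu\|_W^2-\|y\|_W^2\big|\lesssim\|HWy\|^2+\|\mu\|^2.$$

Apply this to the three pairs

$$(y,\mu)=(u,-Qu),\qquad(u,-g),\qquad\big(b,\ (I-Q)Cu-Qb\big).$$

In each case $\|\mu\|\le\|Hu\|+\|Hb\|$. Also, since $\zeta_j^2=1$ and $w_j=1+O(1/n)$,

$$\big|\|b\|_W^2-\|u-g\|_W^2\big|\lesssim\|u\|^2/n.$$

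Finally, the quantity

$$\rho=v'b-(A-B)=\sum_j\zeta_j(w_j-1)v_j(u_j-g_j)$$

satisfies $\mathbb E\rho^2\lesssim n^{-2}$. Together these bounds show that

$$\Delta=\big|D-\|u\|_W^2\big|+\big|D^*-\|u\|_W^2\big|+|\rho|$$

has $\mathbb E\Delta\lesssim1/n=\gamma^{10}$.

Let $G$ be the event on which

$$\Delta\le\gamma^9,\qquad|v'b|\le\gamma^{-1/2}\|u\|,\qquad|\mathbf 1'u|\ge\gamma,\qquad\|u\|\ge\gamma.$$

Each condition fails with probability $O(\gamma)$. For the first two this is Markov's inequality, using $\mathbb E[(v'b)^2\mid u]\lesssim\|u\|^2$ for the second. For the third, $\mathbf 1'u\sim N(0,1)$. For the fourth, apply Markov's inequality with

$$\mathbb Ee^{-\|u\|^2/(2\gamma^2)}=\prod_j(1+\sigma_j^2/\gamma^2)^{-1/2}\le(1+\gamma^{-2})^{-1/2}\le\gamma.$$

On $G$ we have $D,D^*\gtrsim\|u\|^2$. Using $|\sqrt x-1|\le|x-1|$, we get

$$\big|J-|A-B|\big|\le|\rho|+|v'b|\frac{|D-D^*|}{D^*}\lesssim\gamma^9+\frac{\gamma^{17/2}}{\|u\|}\lesssim\gamma^{15/2}.$$

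Since $\mathbf 1$ lies in the range of $\Pi$, on $G$ we also have $s\gtrsim\|g\|\ge|\mathbf 1'u|/\sqrt n\ge\gamma^6$. Thus $\gamma s\gtrsim\gamma^7$, which exceeds the last bound for large $n$. ∎

Put $\psi(u)=\Pr(G^c\mid u)$, so that $\mathbb E\psi\lesssim\gamma$.

### 5.2 The perturbation acts like a fair coin

In Sections 5.2 and 5.3 we condition on $|u|=(|u_1|,\dots,|u_n|)$. The vectors $\varepsilon=\operatorname{sign}u$ and $\eta=\varepsilon\circ\zeta$ are then independent and uniform on $\{\pm1\}^n$. Put $\ell(\eta)=\sum_j\eta_jv_j|u_j|$. Almost surely, $\ell\neq0$ and $s>0$ for all sign vectors. We have

$$A_0=\ell(\varepsilon),\qquad A=\ell(\eta),\qquad B=s\,\eta'\theta_\varepsilon,\qquad\text{where }\theta_\varepsilon=\frac{\varepsilon\circ v\circ g}{s}.$$

Here $g$ and $s$ are functions of $\varepsilon$, and $\theta_\varepsilon$ is a unit vector. Since $g\in M$, we have $|g_j|\le H_{jj}^{1/2}\|g\|$. Hence

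$$\|\theta_\varepsilon\|_\infty\lesssim n^{-1/2}.\tag{4}$$

Define $\phi_\varepsilon(\eta)=1\{\eta'\theta_\varepsilon\le0\}-\frac12$.

**Lemma 4.** *For all sets $\mathcal U,\mathcal V\subseteq\{\pm1\}^n$,*

$$\big|\mathbb E_{\varepsilon,\eta}\big[1_{\mathcal U}(\varepsilon)1_{\mathcal V}(\eta)\phi_\varepsilon(\eta)\big]\big|\lesssim n^{-1/4}.$$

*Proof.* Let $\tilde\varepsilon$ be an independent copy of $\varepsilon$, with corresponding $\tilde g$ and $\tilde s$. By the Cauchy–Schwarz inequality, the square of the left side is at most

$$\mathbb E_\eta\Big(\mathbb E_\varepsilon 1_{\mathcal U}(\varepsilon)\phi_\varepsilon(\eta)\Big)^2\le\mathbb E_{\varepsilon,\tilde\varepsilon}\big|\mathbb E_\eta\,\phi_\varepsilon(\eta)\phi_{\tilde\varepsilon}(\eta)\big|.\tag{5}$$

Put $\varrho=\theta_\varepsilon'\theta_{\tilde\varepsilon}$. Two standard normals with correlation $\varrho$ are both negative with probability $\frac14+\frac{\arcsin\varrho}{2\pi}$. If $|\varrho|\le\frac12$, the Berry–Esseen bound and (4) therefore give

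$$\mathbb E_\eta\,\phi_\varepsilon\phi_{\tilde\varepsilon}=\frac{\arcsin\varrho}{2\pi}+O(n^{-1/2}).$$

If $|\varrho|>\frac12$, use $|\phi_\varepsilon\phi_{\tilde\varepsilon}|=\frac14$. In both cases $|\mathbb E_\eta\,\phi_\varepsilon\phi_{\tilde\varepsilon}|\lesssim|\varrho|+n^{-1/2}$.

Let $\Lambda=\operatorname{diag}(\varepsilon_j\tilde\varepsilon_jv_j^2)$. Since $g,\tilde g\in M$,

$$|\varrho|=\frac{|g'H\Lambda H\tilde g|}{s\tilde s}\lesssim\|H\Lambda H\|_F,$$

where $\|\cdot\|_F$ is the Frobenius norm. Moreover

$$\mathbb E\|H\Lambda H\|_F^2=\sum_{i,j}H_{ij}^2\,\mathbb E[\Lambda_{ii}\Lambda_{jj}]=\sum_jH_{jj}^2v_j^4\lesssim\frac1n.$$

So the right side of (5) is $O(n^{-1/2})$. ∎

### 5.3 Proof of part (a)

Put $\alpha'=2\alpha+2\sqrt\gamma$. If $\alpha'\ge1$ there is nothing to prove. Otherwise let $t>0$ be the largest value of $|\ell|$ for which $\Pr_\eta\{|\ell(\eta)|\ge t\}\ge\alpha'$. Then

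$$\Pr\nolimits_\varepsilon\{|\ell(\varepsilon)|>t\}<\alpha'.\tag{6}$$

Define

$$\mathcal V=\{\eta:\ell(\eta)\ge t\},\qquad\mathcal U=\{\varepsilon:\ p(\varepsilon\circ|u|)<\alpha,\ \ |\ell(\varepsilon)|\le t\}.$$

By symmetry, $\Pr(\mathcal V)\ge\alpha+\sqrt\gamma$.

Fix $\varepsilon\in\mathcal U$. If $\eta\in\mathcal V$ and $\eta'\theta_\varepsilon\le-\gamma$, then $A-B\ge t+\gamma s$. If $-\eta$ has these two properties, then $A-B\le-t-\gamma s$. These two events are disjoint and equally likely. When either occurs together with $G$, Lemma 3 gives $J\ge t\ge|A_0|$, so $T^*\ge T$ by (3). Therefore

$$\alpha>p(u)\ge2\Pr\nolimits_\eta\{\eta\in\mathcal V,\ \eta'\theta_\varepsilon\le-\gamma\}-\psi(u).$$

By (4) and the Berry–Esseen bound, $\Pr_\eta\{-\gamma<\eta'\theta_\varepsilon\le0\}\lesssim\gamma$. Hence

$$\alpha>\Pr(\mathcal V)+2\,\mathbb E_\eta[1_{\mathcal V}\phi_\varepsilon]-O(\gamma)-\psi(u).$$

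So every $\varepsilon\in\mathcal U$ satisfies

$$\sqrt\gamma\le-2\,\mathbb E_\eta[1_{\mathcal V}\phi_\varepsilon]+O(\gamma)+\psi(u).$$

Multiply by $1_{\mathcal U}(\varepsilon)$, average over $\varepsilon$, and apply Lemma 4:

$$\sqrt\gamma\,\Pr(\mathcal U)\lesssim n^{-1/4}+\gamma+\mathbb E\big[\psi\,\big|\,|u|\big].$$

By (6), the conditional rejection probability is at most $\alpha'+\Pr(\mathcal U)$. Averaging over $|u|$ bounds the rejection probability by $2\alpha+O(\sqrt\gamma)$. The bound is uniform in $\sigma$, and $\sqrt\gamma=n^{-1/20}$. ∎

### 5.4 Proof of part (b)

Fix $m$. Take $\sigma_j=n^{-2}$ for $j>m$, and choose $\sigma_1=\dots=\sigma_m$ so that $\sum\sigma_j^2=1$. Put $a_j=|v_ju_j|$ and $a=\sum_{j\le m}a_j$.

We have $\mathbb E\sum_{j>m}a_j\lesssim\gamma^{10}$. By Lemma 3, $\gamma s\gtrsim\gamma^7$ with probability tending to one, and $\mathbb Es^2\lesssim\gamma^{10}$. So with probability tending to one,

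$$\sum_{j>m}a_j\le\gamma s,\qquad s\le\gamma^4,\qquad\min_{j\le m}a_j\ge\gamma,\qquad\psi(u)\le\sqrt\gamma.\tag{7}$$

With probability $2^{1-m}$, the numbers $v_1u_1,\dots,v_mu_m$ have a common sign. It suffices to show that for large $n$ the test rejects at every $u$ that has this property and satisfies (7). Fix such a $u$. Then $|A_0|\ge a-\gamma s$.

By Chebyshev's inequality and (7), outside a set of $\zeta$ of probability at most $\gamma^2+\sqrt\gamma$, the event $G$ holds and $|B|\le s/\gamma\le\gamma^3$. Suppose that such a $\zeta$ gives $T^*\ge T$. Put $A_1=\sum_{j\le m}\zeta_jv_ju_j$. By (3), Lemma 3 and (7),

$$|A_1-B|\ge a-3\gamma s\ge a-3\gamma^5.\tag{8}$$

If $\zeta_1,\dots,\zeta_m$ are not all equal, then $|A_1-B|\le a-2\gamma+\gamma^3$. This contradicts (8) for large $n$. So $\zeta_1=\dots=\zeta_m$, an event of probability $2^{1-m}$.

On that event $|A_1|=a>|B|$, and (8) becomes

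$$\operatorname{sign}(A_1)\,B/s\le3\gamma.$$

By (4), the first $m$ terms of $B/s$ contribute $O(m/\sqrt n)$. The remaining terms are independent of $\zeta_1,\dots,\zeta_m$, have coefficients $O(n^{-1/2})$, and have total variance $1-O(m/n)$. By the Berry–Esseen bound, the last inequality therefore has conditional probability $\frac12+o(1)$, uniformly in $u$.

Hence $p(u)\le2^{-m}+o(1)$, which is less than $\alpha$ for large $n$. ∎

### 5.5 Proof of part (c)

Let $p_0(u)=\Pr\{|A|\ge|A_0|\mid u\}$. Given $|u|$, the variables $A=\ell(\eta)$ and $A_0=\ell(\varepsilon)$ are i.i.d. Hence $\Pr\{p_0\le x\}\le x$ for all $x\ge0$.

Put

$$G'=G\cap\{|A_0|\ge\gamma\}\cap\{|B|+s\le\gamma^{9/2}\}.$$

The variable $A_0$ is Gaussian with variance at least $1/K$. Together with Lemma 3 and Markov's inequality, this gives $\Pr(G'^{\,c})\lesssim\gamma$.

On $G'\cap\{|A|\ge|A_0|\}$ we have

$$J\ge|A_0|-\gamma^{9/2}\ge(1-\gamma^{7/2})|A_0|.$$

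By (3), this implies $T^*\ge(1-2\gamma^{7/2})T\ge(1-n^{-1/4})T$ for large $n$. So the modified p-value is at least $p_0(u)-\Pr(G'^{\,c}\mid u)$. The rejection probability of the modified test is therefore at most

$$\Pr\{p_0\le\alpha+\sqrt\gamma\}+\Pr\big\{\Pr(G'^{\,c}\mid u)>\sqrt\gamma\big\}\le\alpha+O(\sqrt\gamma).\qquad∎$$

## References

1. B. M. Pötscher and D. Preinerstorfer, How reliable are bootstrap-based heteroskedasticity robust tests? *Econometric Theory* 39 (2023); arXiv:2005.04089.
2. B. M. Pötscher and D. Preinerstorfer, Valid heteroskedasticity robust testing. *Econometric Theory* 41 (2025).
3. B. M. Pötscher and D. Preinerstorfer, A necessary and sufficient condition for size controllability of heteroskedasticity robust test statistics. arXiv:2412.17470, version of June 2026.
4. R. Davidson and E. Flachaire, The wild bootstrap, tamed at last. *Journal of Econometrics* 146 (2008).
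5. E. Mammen, Bootstrap and wild bootstrap for high dimensional linear models. *Annals of Statistics* 21 (1993).
6. P. Toulis, Asymptotic validity and finite-sample properties of approximate randomization tests. arXiv:1908.04218.
7. I. A. Canay, A. Santos and A. M. Shaikh, The wild bootstrap with a "small" number of "large" clusters. *Review of Economics and Statistics* 103 (2021).
8. D. Maclagan and B. Sturmfels, *Introduction to Tropical Geometry*. American Mathematical Society, 2015.
9. F. R. K. Chung, R. L. Graham and R. M. Wilson, Quasi-random graphs. *Combinatorica* 9 (1989).
10. D. W. K. Andrews and X. Shi, Inference based on conditional moment inequalities. *Econometrica* 81 (2013).
11. V. Bentkus, A Lyapunov-type bound in $\mathbb R^d$. *Theory of Probability and Its Applications* 49 (2005).
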